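\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\oO}{{\mathcal O}}
\newcommand{\pt}{{\mathrm{pt}}}
\newcommand{\orb}{{\mathrm{orb}}}
\newcommand{\gw}[1]{\langle #1\rangle}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On the symplectic fillings of terminal threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the contact link of a three-dimensional terminal singularity has a symplectically aspherical filling if and only if the singularity is Gorenstein. For these links, Liouville and Stein fillability are therefore both equivalent to smoothability. In the Gorenstein case we show that every aspherical filling is a Liouville filling with the Euler characteristic of the Milnor fibre, and with all of its Betti numbers if the link is a rational homology sphere. One ingredient, valid in all dimensions, is a Lefschetz theorem for the fillings of a large class of terminal cone singularities.
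\end{abstract}

\maketitle

\section{Introduction}

The link of an isolated singularity $(U,0)\subset(\C^N,0)$ is the intersection $\Sigma$ of $U$ with a small sphere, and its complex tangencies form a contact structure $\xi$. A resolution of $U$ gives a strong symplectic filling of $(\Sigma,\xi)$, and a smoothing, if there is one, gives a Stein filling. The standard $\R\PP^{2n-1}$ is the link of $\C^n/\pm1$. It ceases to be Liouville fillable at $n=3$, which is also where the singularity becomes \emph{terminal}: some multiple of the canonical divisor is Cartier, and all discrepancies are positive. The least such multiple $r$ is the \emph{index}, and the singularity is Gorenstein when $r=1$.

Terminal singularities are those which occur on minimal models. We decide the fillability of all of them in complex dimension three. A strong filling $(W,\omega)$ is called aspherical if $\omega$ vanishes on $\pi_2(W)$.

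\begin{thm}\label{main}
For a three-dimensional terminal singularity $U$ with link $(\Sigma,\xi)$, the following are equivalent:
\begin{enumerate}
\item $(\Sigma,\xi)$ has a symplectically aspherical filling;
\item $(\Sigma,\xi)$ is Liouville fillable;
\item $(\Sigma,\xi)$ is Stein fillable;
\item $U$ is smoothable;
\item $U$ is Gorenstein.
\end{enumerate}
\end{thm}

Gorenstein terminal threefold singularities are hypersurfaces, namely the isolated compound Du Val points. Hence the new statement is $(1)\Rightarrow(5)$.

Ghiggini and Niederkr\"uger \cite{GN} excluded aspherical fillings of $\R\PP^{2n-1}$ for odd $n\ge3$. Zhou \cite{Z1,Z2} excluded Liouville fillings for all $n\geq3$, and also for many other terminal quotients $\C^n/G$, including all those with $n=3$. The first proof follows the degenerations of an explicit family of lines, and the second rests on the vanishing of the symplectic cohomology of $\C^n/G$. A general terminal threefold singularity is instead a cyclic quotient of a singular hypersurface. The Milnor fibre of that hypersurface contains Lagrangian spheres, so there is no such vanishing.

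We also obtain information on the fillings which do exist.

\begin{thm}\label{betti}
Let $W$ be an aspherical filling of the link $\Sigma$ of an isolated compound Du Val singularity with Milnor number $\mu$. Then $W$ is a Liouville filling, and
$$b_1(W)=b_4(W)=b_5(W)=0,\qquad b_2(W)\le b_2(\Sigma),\qquad b_3(W)-b_2(W)=\mu.$$
In particular, if $\Sigma$ is a rational homology sphere, then $W$ has the rational homology of the Milnor fibre.
\end{thm}

This is a homological counterpart of the theorem of Ohta and Ono \cite{OO} on Du Val surface singularities. We do not determine the diffeomorphism type of $W$, nor $b_2(W)$ when $b_2(\Sigma)>0$. Diffeomorphism types are known for the standard sphere, by the Eliashberg--Floer--McDuff theorem \cite{McD}; see \cite{Z4} for recent uniqueness results and further references.

Terminality enters through the indices of Reeb orbits, as discovered by McLean \cite{McL}. Positivity of these indices makes many holomorphic curve invariants independent of the filling, provided that the first Chern class of the filling is torsion; see \cite{Laz,Z3}. Our first task is to prove that it is.

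By a \emph{terminal cone} we mean a normal affine variety $V$ of dimension $n\ge3$, with an effective $\C^*$-action contracting it to a point $0$, which is smooth away from $0$ and terminal or smooth at $0$. We say that $V$ \emph{has enough planes} if a general point lies in the image of a nonconstant polynomial map $\C\to V\setminus\{0\}$. We will see that this holds for cones over Fano manifolds, and for weighted homogeneous hypersurfaces and their quotients.

\begin{thm}\label{lefschetz}
Let $Y$ be the link of a terminal cone of index $r$ with enough planes, and let $W$ be an aspherical filling of $Y$. Then
$$H^1(W,Y;\Q)=H^2(W,Y;\Q)=0,$$
and $c_1(W)$ is a torsion class of order $r$. The index one cover of $Y$ extends to an unbranched cyclic cover of $W$ of degree $r$.
\end{thm}

Here is an outline of the argument. As in \cite{GN}, we close the filling by collapsing the Reeb orbits of its boundary to a divisor, but we give this divisor an isotropy group of very large order. We then compare the Gromov--Witten invariants of the orbifolds obtained from different fillings. Polynomial maps to the cone show that certain invariants with an arbitrarily high descendant of the point are nonzero. If the Chern class of the filling were not torsion, the genus zero recursion relation would force them to vanish. This proves Theorem~\ref{lefschetz}.

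In dimension three, the genus one recursion relation then expresses the Euler characteristic of the filling in terms of its boundary. Reid's general elephant provides a Stein cobordism from the link of any terminal threefold singularity to the link of a cone, so these conclusions hold without a circle action. Finally, if $r>1$, the Euler characteristics found for a filling and for its $r$-fold cover are incompatible.

In contrast with \cite{GN}, we rely on virtual fundamental classes. We use them only through the general properties of orbifold Gromov--Witten invariants listed in Section~\ref{sec:GW}.

\section{The compactification and its moduli spaces}

In this section $V$ is a terminal cone of dimension $n$ and index $r$, and $V^\circ=V\setminus\{0\}$. Cohomology has rational coefficients unless others are indicated.

\subsection{The divisor at infinity}

The link $Y\cong V^\circ/\R_{>0}$ has a contact form whose Reeb flow is the action of the circle $\R/\Z\subset\C^*$. The bundle $K_{V^\circ}^{\otimes r}$ has a nowhere vanishing homogeneous section, and we write its weight as $r\rho$.

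For $\sigma>0$, let $Y_\sigma$ be the fixed set of the time $\sigma$ flow. Along a component $Z$ of $Y_\sigma$ this map acts on $\xi$ with eigenvalues $e^{2\pi i a_j}$, where $a_1,\dots,a_{n-1}\in(0,1]$. We regard the period $\sigma$ as part of the datum $Z$ and put
$$\age(Z)=\sum_{a_j<1}a_j,\qquad d(Z)=\rho\sigma+n-2-\sum_j a_j .$$
Note that $\sum_j a_j=\age(Z)+\dim_\C (Z/S^1)$. The next lemma is a special case of the relation between indices and discrepancies in \cite{McL,LZ}.

\begin{lemma}\label{discrepancy}
We have $d(Z)\ge 1/r$ for every $Z$. In particular $\rho>1$.
\end{lemma}

\begin{proof}
Choose a slice to the $\C^*$-action at a point of $Z$, with coordinates $y_j$ which diagonalise the time $\sigma$ map. The map $(\lambda,y)\mapsto\lambda\cdot y$ is \'etale, and it is invariant under multiplying $\lambda$ by $e^{2\pi i\sigma}$ and each $y_j$ by $e^{-2\pi i a_j}$. The monomial valuation giving weight $\sigma$ to $\lambda$ and $1-a_j$ to $y_j$ therefore takes integer values on $\C(V)$. So it equals $q\operatorname{ord}_E$ for an integer $q\ge1$ and a divisor $E$ over $0$.

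In these coordinates the homogeneous volume form is a unit times $\lambda^{\rho-1}d\lambda\wedge dy$. Hence the discrepancy $a(E)$ satisfies
$$q\,(1+a(E))=\rho\sigma+\sum_j(1-a_j)=1+d(Z).$$
Since $a(E)$ is positive and lies in $\frac1r\Z$, the first claim follows. For the second take $\sigma=1$ and $Z=Y$.
\end{proof}

Thus $Y/S^1$ is a Fano orbifold, and $H^1(Y/S^1)=H^1(Y)=0$.

Given a positive integer $\Lambda$, let $\R/\Lambda\Z$ act on $Y$ by the Reeb flow and on the unit disc $\Delta$ by $e^{2\pi i\theta/\Lambda}$. We define orbifolds
$$N=[(Y\times\Delta)/(\R/\Lambda\Z)],\qquad D=[(Y\times\{0\})/(\R/\Lambda\Z)].$$
Then $N$ is a symplectic cap of $Y$, and $N\setminus D$ is a neighbourhood of infinity in $V$. The use of a large $\Lambda$ to record orders of contact with a divisor comes from \cite{ACW}.

Let $W$ be a connected strong filling of $Y$. In this section we allow $W$ to be an orbifold which is smooth near its boundary, and we do not assume it aspherical. After adding a collar to $W$, we form the closed symplectic orbifold
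$$X=W\cup_Y N .$$
An important example is the K\"ahler orbifold $P$, obtained from $V^\circ$ by adding $D$ at infinity and $D^-=[V^\circ/\C^*]$ in place of the vertex. It is a $\PP^1$-orbibundle over $Y/S^1$.

Put $L=\Lambda[D]\in H^2(X)$, and let $I\cong H^2(W,Y)$ be the kernel of the restriction $H^2(X)\to H^2(N)$. The volume form has a pole of order $\Lambda\rho+1$ along $D$, so
\begin{equation}\label{chern}
c_1(X)=(\rho+1/\Lambda)L+c,\qquad c\in I .
\end{equation}
Here $c$ is the unique lift of $c_1(W)$ to $H^2(W,Y)$. Similarly, the symplectic class is a multiple of $L$ plus an element of $I\otimes\R$.

The \emph{degree} of a class $A\in H_2(X)$ is $L\cdot A$. Its \emph{weight} is the functional it defines on $I$, and its \emph{level} is $c\cdot A$. We identify classes with the same degree and weight, and add up the corresponding invariants. These sums are finite because degree and weight determine the area.

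The twisted sectors of $X$ along $D$ correspond to the components of $Y_\sigma$ for $0<\sigma<\Lambda$, and the sector of $Z\subset Y_\sigma$ has age $\sigma/\Lambda+\age(Z)$. We denote by $T_\sigma=H^*(Y_\sigma/S^1)$ the corresponding summand of the Chen--Ruan cohomology. The Poincar\'e pairing matches $T_\sigma$ with $T_{\Lambda-\sigma}$. We call a class \emph{outer} if it belongs to some $T_\sigma$ or comes from $H^*(N,Y)$. The classes $L$ and $\pt$ are outer, and outer classes make sense for all fillings at once.

We use almost complex structures which are standard near $D$. The following two facts will be used constantly.
\begin{itemize}
\item By positivity of intersections and ampleness of $L|_D$, every component of a stable map has nonnegative degree. The degree is positive if the component is nonconstant and meets $D$.
\item The degree of a stable map is congruent modulo $\Lambda$ to the sum of the periods of its twisted marked points on $D$. Indeed, the degree of the pull-back of $\oO(D)$ is congruent modulo $\Z$ to the sum of its ages at the marked points.
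\end{itemize}

\subsection{Dependence on the filling}\label{sec:GW}

We write $\gw{\tau_{k_1}x_1,\dots,\tau_{k_m}x_m}_{g,A}$ for the orbifold Gromov--Witten invariants of Chen and Ruan \cite{CR}, and omit $g$ when it is zero. Descendants refer to the cotangent lines of the coarse curve. Genus zero invariants with $A=0$ and $m<3$ are zero by convention. Sums over $e$ run over a homogeneous basis of the Chen--Ruan cohomology, with dual basis $e^\vee$ and Koszul signs understood. When two invariants are multiplied, we also sum over decompositions $A=A_1+A_2$.

We need the following properties. For (a)--(c) see \cite{CR}, and \cite{Ts} for the genus zero formulas in this normalisation. The recursion relations go back to \cite{DW}. They follow from the splitting axioms and the boundary expressions for $\psi_1$ on $\overline\mM_{0,3}$ and $\overline\mM_{1,1}$. Property (d) is the degeneration formula of \cite{CLSZ}; see also \cite{CDH}, and \cite{AF} for the algebraic case.

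\smallskip
(a) The virtual complex dimension is $c_1(X)\cdot A+(n-3)(1-g)+m$ minus the sum of the ages of the marked points. On the open set of regular maps, the virtual class is the fundamental class.

\smallskip
(b) Let $A\ne0$. A primary invariant with an insertion from $H^1(X)$ vanishes. For $h\in H^2(X)$ and $\gamma\in H^*(X)$,
$$\gw{\tau_{k+1}\gamma,h,x}_A=(h\cdot A)\gw{\tau_{k+1}\gamma,x}_A+\gw{\tau_k(h\gamma),x}_A,$$
and $\gw{y,h,x}_A=(h\cdot A)\gw{y,x}_A$ for all Chen--Ruan classes $x$ and $y$.

\smallskip
(c) The sum $\sum\gw{x,y,e}_{A_1}\gw{e^\vee,z,w}_{A_2}$ is graded symmetric in $x,y,z,w$, and
\begin{align}
\gw{\tau_{k+1}x,y,z}_A&=\sum\gw{\tau_kx,e}_{A_1}\gw{e^\vee,y,z}_{A_2},\label{trr0}\\
\gw{\tau_{k+1}x}_{1,A}&=\sum\gw{\tau_kx,e}_{A_1}\gw{e^\vee}_{1,A_2}+\frac1{24}\sum\gw{\tau_kx,e,e^\vee}_A.\label{trr1}
\end{align}

(d) The symplectic cut along $Y$ degenerates $X$ to $P\cup_{D^-}X^-$, where $X^-$ is $W$ with its boundary collapsed to $D^-$. An invariant of $X$ with outer insertions is a linear combination of products of relative invariants of $(P,D^-)$ and of $(X^-,D^-)$, with all the original insertions placed on $P$. The two sides may be disconnected, and they glue to a connected curve of the given genus and class. Each contact point has an order $\sigma_j>0$ and a component $Z_j\subset Y_{\sigma_j}$, and carries an insertion from $H^*(Z_j/S^1)$. The terms without contact points involve only $(P,D^-)$. A connected relative map to $X^-$ of genus $g$ and class $A^-$, with no other marked points, has virtual dimension
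$$c_1(X^-)\cdot A^-+(n-3)(1-g)+\sum_j\bigl(1-\sigma_j-\age(Z_j)\bigr).$$

\smallskip
We call an invariant \emph{short} if the following conditions hold:
\begin{itemize}
\item one insertion is $\tau_k\alpha$ with $\alpha\in T_\sigma$ and $\sigma<\Lambda/2$;
\item the degree is at most $\sigma$;
\item the other insertions are untwisted, except possibly for one in $T_{\Lambda-\sigma'}$ with $\sigma'\le\sigma$.
\end{itemize}
The next lemma plays the role of the filtration by boundary Conley--Zehnder indices in \cite{Z2}.

\begin{lemma}\label{independence}
Consider a short invariant with outer insertions. Suppose that its genus is zero, or that its genus is one and $n=3$.
\begin{enumerate}
\item If $A$ has weight zero, the invariant does not depend on $W$.
\item If $A$ has nonzero weight and the invariant is nonzero, then $c\cdot A\le-1/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply (d). The terms without contact points have weight zero and do not involve $W$. It is therefore enough to prove that a nonzero term with $m\ge1$ contact points has $c\cdot A\le-1/r$.

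We first show that the part mapping to $P$ is connected. On $P$, the class $L-[D^-]$ is pulled back from an ample class on $Y/S^1$. Every connected component has a contact point, and hence has positive degree. If a component did not carry $\alpha$, its degree would be congruent to $0$ or to $-\sigma'$ modulo $\Lambda$, and so would exceed $\sigma$. Thus there is only one component.

In genus zero it follows that every component mapping to $X^-$ has genus zero and exactly one contact point. Since $c_1(X^-)=(\rho+1)[D^-]+c$, the total virtual dimension on that side is
$$c\cdot A+\sum_{j=1}^m\bigl(\rho\sigma_j+n-2-\age(Z_j)\bigr).$$
For $n=3$ this formula holds in every genus. The relative insertions have total complex degree at most $\sum_j\dim_\C(Z_j/S^1)$. So $c\cdot A+\sum_jd(Z_j)\le0$, and Lemma~\ref{discrepancy} concludes the proof.
\end{proof}

Combining (b) with \eqref{trr0} gives, for $h\in H^2(X)$, $\gamma\in H^*(X)$, $\alpha\in T_\sigma$ and $A$ of degree $\sigma<\Lambda/2$,
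\begin{equation}\label{recursion}
(h\cdot A)\gw{\tau_{k+1}\gamma,\alpha}_A+\gw{\tau_k(h\gamma),\alpha}_A=\sum\gw{\tau_k\gamma,e}_{A_1}\gw{e^\vee,h,\alpha}_{A_2}.
\end{equation}
By the congruence for degrees, the terms on the right are of two kinds. Either $A_1\neq0$ has degree zero, or $A_1$ has degree $\sigma'\in(0,\sigma]$ and $e\in T_{\sigma'}$. In the second case both factors are short.

\subsection{The moduli space of planes}

Fix $p\in V^\circ$. A \emph{plane} is a nonconstant polynomial map $\varphi\colon\C\to V$ with $\varphi(0)=p$, taken up to rescaling of $\C$. It extends to an orbifold sphere in $P$. This sphere meets $D$ only at $\infty$, where it has degree $\sigma_0$ and determines a component $Z_0\subset Y_{\sigma_0}$. It meets $D^-$ at the $m$ points of $\varphi^{-1}(0)$, with orders $\sigma_j$ and components $Z_j\subset Y_{\sigma_j}$. We call $(Z_0;Z_1,\dots,Z_m)$ the \emph{type} of $\varphi$.

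\begin{lemma}\label{free}
If $p$ is very general, the planes of each type form a regular family, which is either empty or of dimension
$$\rho\sigma_0-1-\age(Z_0)-\sum_{j=1}^md(Z_j).$$
\end{lemma}

\begin{proof}
Drop the condition at $0$, and stratify the space of maps of each type by smooth varieties. There are countably many strata, so we can choose $p$ to be a regular value of the evaluation at $0$ on all of them.

Deformations of fixed type are governed by the logarithmic normal sheaf, which is a quotient of $\varphi^*T_P(-\log(D+D^-))$. By the choice of $p$, this sheaf is generated at $0$ by its global sections. Its push-forward to the coarse $\PP^1$ is therefore a sum of a torsion sheaf and of line bundles of nonnegative degree. It has no $H^1$, even after twisting by $\oO(-1)$. This proves regularity.

The logarithmic tangent bundle has degree $\rho(\sigma_0-\sum_{j\ge1}\sigma_j)$ on the sphere. Its age at $\infty$ is $\age(Z_0)$. By the local description in the proof of Lemma~\ref{discrepancy}, its age at the $j$-th point is $1+d(Z_j)-\rho\sigma_j$. We apply Riemann--Roch, add $m$ for the positions of these points, and subtract $n+1$ for the point constraint and the rescaling.
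\end{proof}

\begin{cor}\label{hypersurface}
A terminal cone which is a weighted homogeneous hypersurface has enough planes. So does its quotient by a finite group which commutes with $\C^*$ and acts freely away from $0$.
\end{cor}

\begin{proof}
Let the coordinates have weights $w_j$ and the equation have weight $h$, so that $\rho=\sum w_j-h$. Tuples of polynomials of degrees at most $w_j$ with value $p$ at $0$ depend on $\sum w_j$ parameters, and the equation imposes $h$ conditions. Hence the planes with $\sigma_0\le1$ form a projective variety of dimension at least $\rho-1>0$. By Lemmas~\ref{discrepancy} and~\ref{free}, those which meet the vertex form a set of smaller dimension. The others project to the quotient.
\end{proof}

For an integer $\sigma$ we have $Y_\sigma=Y$, and we write $1_\sigma\in T_\sigma$ for the unit of $H^*(Y/S^1)$.

\begin{prop}\label{nonvanishing}
Suppose that $V$ has enough planes. For every $k_0$ there are integers $k\ge k_0$ and $\sigma>0$ with the following property. For every $\Lambda>2\sigma$ and every filling,
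$$\gw{\tau_k\pt,1_\sigma}_A>0,$$
where $A$ has degree $\sigma$ and weight zero.
\end{prop}

\begin{proof}
Take $p$ very general, and a plane $\varphi$ which misses the vertex. After replacing $\varphi(s)$ by $\varphi(s^j)$, we may assume that its degree $\sigma$ is an integer and that $k=\rho\sigma-1\ge k_0$.

By Lemma~\ref{independence} we can compute in $X=P$, where weight zero means $[D^-]\cdot A=0$. Let $\mM$ be the compact space of stable maps in the class $A$ whose first marked point is sent to $p$ and whose second has period $\sigma$. It has virtual dimension $k$.

Suppose that a component which is not contained in $D$ meets $D$ at a point $q$. This contact contributes some $\sigma_q\in(0,\sigma]$ to the degree, so $q$ is a twisted point of period $\sigma_q$. We claim that $q$ is the second marked point, or a node which separates the component from that marked point. Otherwise the part of the curve beyond $q$ would have degree congruent to $-\sigma_q$, and hence larger than $\sigma$.

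The curve is a tree, so the claim shows that each connected component of the preimage of $P\setminus D$ has a single end at $D$. On the other hand, every nonconstant component through $p$ meets $D$, because $V$ is affine. If the first marked point lay on a constant component, stability would give two such components in the same connected piece, which is impossible. So the first marked point lies on a nonconstant component meeting $D$ exactly once. This component defines a plane with $\sigma_0\le\sigma$.

As in \cite{Giv}, we record the coefficients of this plane. They are sections of powers of the cotangent line at the first marked point. We obtain a continuous map $\Psi$ from $\mM$ to a weighted projective space, with $\psi_1=\Psi^*c_1(\oO(1))$.

If the plane has $\sigma_0=\sigma$ and $m=0$, there is no room for other components. These irreducible maps form a nonempty open set $\mM^\circ$, on which $\Psi$ is injective. By Lemma~\ref{free}, $\mM^\circ$ is regular of dimension $k$. By the same lemma, $\Psi(\mM\setminus\mM^\circ)$ lies in an algebraic set of dimension less than $k$.

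The intersection of $k$ general ample hypersurfaces therefore misses $\Psi(\mM\setminus\mM^\circ)$. It meets the closure of $\Psi(\mM^\circ)$ in a nonempty finite set, which must then lie in $\Psi(\mM^\circ)$. The invariant is a positive multiple of the weighted number of these points.
\end{proof}

From now on $V$ has enough planes. We fix $k\ge r(n-2)$, $\sigma$ and $\Lambda$ as in Proposition~\ref{nonvanishing}.

\begin{cor}\label{primary}
There is an even class $\alpha\in T_{\sigma'}$, for some $\sigma'<\Lambda/2$, such that $\gw{\pt,\alpha}_A\neq0$ in degree $\sigma'$ and weight zero.
\end{cor}

\begin{proof}
Use \eqref{recursion} with $h=L$ and $\gamma=\pt$. Nonconstant stable maps of degree zero miss $D$, and the point can be placed on $D$. So the terms of the first kind vanish. By Lemma~\ref{independence}, in a nonzero term of the second kind both classes have weight zero. We can thus lower the descendant in Proposition~\ref{nonvanishing} one step at a time.
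\end{proof}

\begin{cor}\label{connected}
There is no connected strong filling of a disjoint union of two or more copies of $Y$.
\end{cor}

\begin{proof}
Cap all the boundary components, and regard every cap but the first as part of the filling. The divisor $D'$ of a second cap defines a class in $I$. Hence nonconstant stable maps of weight zero miss $D'$. Placing the point on $D'$ contradicts Proposition~\ref{nonvanishing}.
\end{proof}

\section{Proof of the main theorem}

\subsection{The first Chern class}

\begin{proof}[Proof of Theorem~\ref{lefschetz}]
Since $W$ is aspherical, $X$ has no nonconstant holomorphic sphere of degree zero. For $b\in I$, equation~\eqref{recursion} thus becomes
\begin{equation}\label{key}
(b\cdot A)\gw{\tau_{j+1}\gamma,\alpha}_A+\gw{\tau_j(b\gamma),\alpha}_A=\sum(b\cdot A_2)\gw{\tau_j\gamma,e}_{A_1}\gw{e^\vee,\alpha}_{A_2}.
\end{equation}
Here $\alpha$ and $e$ are twisted classes of period less than $\Lambda/2$. There is no term with $A_2=0$, because $b|_D=0$. A nonzero term has $b\cdot A_2\ne0$, and so Lemma~\ref{independence} gives
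\begin{equation}\label{gap}
c\cdot A_1\ge c\cdot A+1/r.
\end{equation}

\emph{The class $c$ vanishes.} Suppose that it does not, and choose $\gamma\in H^{2n-2}(X)$ with $c\gamma=\pt$. We claim that every short invariant of the form $\gw{\tau_j\gamma,\alpha}_A$ satisfies
\begin{equation}\label{claim}
\gw{\tau_j\gamma,\alpha}_A=0\qquad\text{if}\qquad c\cdot A>\max(0,\,n-2-j/r).
\end{equation}
For $j=0$ this is a dimension count. Let $\alpha$ be supported on the sector of $Z\subset Y_{\sigma'}$. The virtual dimension is $c\cdot A+\rho\sigma'+n-1-\age(Z)$, and the insertions have complex degree at most $n-1+\dim_\C(Z/S^1)$. So a nonzero invariant has $c\cdot A\le n-2-d(Z)$.

Assume \eqref{claim} for $j$, let $c\cdot A>\max(0,n-2-(j+1)/r)$, and take $b=c$ in \eqref{key}. The second term on the left has outer insertions and positive level, so it vanishes by Lemma~\ref{independence}. The right-hand side vanishes by \eqref{gap} and the inductive hypothesis. Dividing by $c\cdot A$ proves \eqref{claim} for $j+1$.

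Now take $j=k\ge r(n-2)$, $\alpha=1_\sigma$ and $A$ of weight zero in \eqref{key}, again with $b=c$. The first term is zero. So is the right-hand side, by \eqref{gap} and \eqref{claim}. What remains is $\gw{\tau_k\pt,1_\sigma}_A=0$, which contradicts Proposition~\ref{nonvanishing}.

\emph{The group $I$ vanishes.} Since $c=0$, condition \eqref{gap} is never satisfied, and the right-hand side of \eqref{key} is always zero. If $b\in I$ were nonzero, we could choose $\gamma$ with $b\gamma=\pt$ and reach the same contradiction. Thus $H^2(W,Y)=I=0$.

\emph{The group $H^1(X)$ vanishes.} Suppose that $\eta\in H^1(X)$ and $\eta\gamma=\pt$, and let $\alpha$ be as in Corollary~\ref{primary}. By (c),
$$\sum\gw{\eta,\gamma,e}_{A_1}\gw{e^\vee,L,\alpha}_{A_2}=\pm\sum\gw{\eta,L,e}_{A_1}\gw{e^\vee,\gamma,\alpha}_{A_2}.$$
By (b), only $A_1=0$ contributes. Since $\eta|_N=0$, the equation reads $\gw{\pt,L,\alpha}_A=0$, contrary to the choice of $\alpha$. Hence $H^1(W,Y)\cong H^1(X,N)=0$.

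\emph{The cover.} The integral class $c_1(W)$ is torsion, so it is the Bockstein of a character $\theta\colon\pi_1(W)\to\Q/\Z$. We have $H^1(W)=H^1(Y)=0$, so the Bockstein is injective on both spaces. It follows that $\theta$ has the same order $r'$ as $c_1(W)$, and that $\theta|_Y$ defines the index one cover $\widetilde Y$.

The connected cover of $W$ defined by $\theta$ is then a strong filling of $r'/r$ copies of $\widetilde Y$. The index one cover of $V$ is again a terminal cone, and planes which miss the vertex lift to it. Corollary~\ref{connected} now gives $r'=r$.
\end{proof}

\subsection{The Euler characteristic}

We write $\chi_\orb$ for the Euler characteristic of Chen--Ruan cohomology, that is, the sum of the Euler characteristics of the underlying spaces of all the sectors.

\begin{prop}\label{euler}
Let $n=3$, and let $W_0$ and $W_1$ be strong orbifold fillings of $Y$ whose only singularities are isolated terminal quotient points. Suppose that
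$$H^2(W_0,Y)=H^2(W_1,Y)=0\qquad\text{and}\qquad H^2(W_0)=0.$$
Then $\chi_\orb(W_0)=\chi_\orb(W_1)$.
\end{prop}

\begin{proof}
Let $X$ be either of the compactifications $X_0$ and $X_1$. Since $I=0$, all weights are zero and the symplectic class is a multiple of $L$. In particular, stable maps of degree zero are constant in every genus. We call a quantity \emph{common} if it has the same value for $X_0$ and $X_1$. Short invariants with outer insertions are common by Lemma~\ref{independence}.

Put $\Tr(x)=\sum\gw{x,e,e^\vee}$. Let $\alpha\in T_{\sigma'}$ be even, with $\sigma'<\Lambda/2$. In total degree $\sigma'$, equations \eqref{trr1} and \eqref{trr0} give
\begin{align}
\gw{\tau_1\alpha}_{1}&=\sum\gw{\alpha,e}\gw{e^\vee}_{1}+\frac1{24}\Tr(\alpha),\label{one}\\
\gw{\tau_2\alpha}_{1}&=\sum\gw{\tau_1\alpha,e}\gw{e^\vee}_{1}+\frac1{24}\sum\gw{\alpha,e}\Tr(e^\vee),\label{two}
\end{align}
where the subscript is the genus. The degrees of the factors are determined by the congruence. If $e^\vee\in T_{\sigma''}$, then the second factor has degree $\sigma''<\sigma'$. For all other $e^\vee$ it has degree zero. The left-hand sides are common.

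We claim that the first sum in each equation is common. This is clear for the terms with $e^\vee\in T_{\sigma''}$. Among the others, only those where $e^\vee$ has complex Chen--Ruan degree one can contribute, by (a). The sectors of a terminal quotient point have age greater than one, so $e^\vee\in H^2(X)$. These terms therefore add up to $\gw{\Xi}_{1,0}$, where $\Xi\in H^2(X)$ is defined by
$$\int_X\Xi\,e=\gw{\tau_j\alpha,e}\qquad\text{for all }e\in H^4(X),$$
with $j=0$ in \eqref{one} and $j=1$ in \eqref{two}.

The restriction $\Xi|_N$ is determined by the pairings with outer classes $e$, so it is common. Since $H^2(W_0)=0$, the group $H^2(X_0)$ is spanned by $L$, and $\Xi=\lambda L$ on $X_0$ for some $\lambda$. On $X_1$ we then have $\Xi-\lambda L\in I=0$. Finally $\gw{L}_{1,0}$ is common, because it is an integral over constant maps of a class supported in $N$. This proves the claim.

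Equation~\eqref{one} now shows that $\Tr(\alpha)$ is common for every such $\alpha$. Hence so are the terms of the last sum in \eqref{two} with $e^\vee\in T_{\sigma''}$.

In the remaining terms of that sum, $\Tr(e^\vee)$ is the supertrace of Chen--Ruan multiplication by $e^\vee$. This is zero if $e^\vee$ has positive degree, and it is $\chi_\orb(X)$ if $e^\vee=1$. We conclude that $\gw{\alpha,\pt}\,\chi_\orb(X)$ is common. By Corollary~\ref{primary}, so is $\chi_\orb(X)=\chi_\orb(W)+\chi_\orb(N)$.
\end{proof}

\subsection{From cones to arbitrary terminal points}

Let $U$ be a terminal or smooth threefold germ of index $r$, with link $\Sigma$ and index one cover $\widetilde U$. We recall the following facts from Reid's survey \cite[Sections 3 and 6]{Reid}, especially (6.4).
\begin{itemize}
\item $\widetilde U$ is smooth or an isolated compound Du Val point, and $\mu_r$ acts freely on $\widetilde U\setminus\{0\}$. In particular $\pi_1(\Sigma)=\mu_r$, by \cite{Mil}.
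\item A general member $S$ of $|-K_U|$ through $0$ is smooth or Du Val. It is called the general elephant.
\item $\widetilde U$ has a $\mu_r$-equivariant smoothing $M$, which is its Milnor fibre. The orbifold $[M/\mu_r]$ has finitely many singular points. They are terminal cyclic quotient points, of orders $r_1,\dots,r_l\ge2$ say, and $l\geq1$ if $r>1$.
\end{itemize}

\begin{lemma}\label{cobordism}
There are a terminal cone $V$ with enough planes and a Stein cobordism $C$ from $\Sigma$ to the link $Y$ of $V$, with the following properties:
\begin{enumerate}
\item the universal cover of $\Sigma$ extends to a $\mu_r$-cover of $C$;
\item $W_0=[M/\mu_r]\cup C$ satisfies $H^2(W_0)=H^2(W_0,Y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=\C^2/\Gamma$ with $\Gamma\subset SU(2)$. Its preimage in $\widetilde U$ is a Cartier divisor $\widetilde S=\{z=0\}$, isomorphic to $\C^2/\Gamma'$ with $\Gamma/\Gamma'=\mu_r$. We can take $z$ to be semi-invariant. Its character is faithful, because $\mu_r$ preserves the volume form of $\widetilde S$ and acts faithfully on that of $\widetilde U$.

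Present $\widetilde S$ as $\{F(x,y,w)=0\}$, where the coordinates and $F$ are semi-invariant and weighted homogeneous. If $\widetilde S$ is smooth, take $F=xy+w$. The Milnor algebra of $F$ has a basis of monomials $m_j$ whose weights are smaller than that of $F$. The function $z$ exhibits $\widetilde U$ as an equivariant deformation of $\widetilde S$. By equivariant versality and finite determinacy, $\widetilde U$ is the germ at $0$ of $\{f=0\}$, where
$$f=F+\sum_ja_j(z)\,m_j+t\,z^{\nu'}+z^{\nu}.$$
Here the $a_j$ are polynomials vanishing at $0$, and $t$ is arbitrary. The exponents $\nu'<\nu$ are any large integers for which $z^{\nu'}$ and $z^\nu$ have the character of $F$.

Give $z$ the weight which makes $f_\infty=F+z^\nu$ homogeneous, and choose $\nu$ very large. Then all the other terms of $f$ have smaller weight than $f_\infty$. The same holds for a finite set of monomials $z^im_j$ spanning the Tjurina algebra of $\widetilde U$.

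The affine hypersurface $\{f=0\}$ is smooth along $\{z=0\}$ away from the origin. For general $t$ it is also smooth where $z\ne0$, by Sard's theorem. The group $\mu_r$ acts on it freely away from the origin, since a point with nontrivial stabiliser has $z=0$. The same statements hold for $\{f_\infty=0\}$.

Let $V=\{f_\infty=0\}/\mu_r$. It contains $S$ as an anticanonical divisor. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(V,S)$ is purely log terminal. Since $K_V+S$ is Cartier, all its exceptional divisors have nonnegative discrepancy. As $S$ is $\Q$-Cartier and contains $0$, removing it makes the discrepancies over $0$ positive. So $V$ is a terminal cone, and it has enough planes by Corollary~\ref{hypersurface}.

Choose an invariant strictly plurisubharmonic exhaustion of $\C^4$ which attains its minimum only at $0$. We take it to be a multiple of the squared norm near $0$, and weighted homogeneous up to a constant near infinity. Let $C$ be the part of $\{f=0\}/\mu_r$ between a small and a large level. Under weighted rescaling $f$ converges to $f_\infty$, so the large level is contactomorphic to $Y$ by Gray stability. Property (1) is clear.

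The smoothing $M$ is obtained by adding to $f$ small terms of weight less than that of $f_\infty$. By the same rescaling, the resulting smooth affine hypersurface is diffeomorphic to the Milnor fibre of $f_\infty$. This has the homotopy type of a bouquet of $3$-spheres \cite{Mil}, which gives (2).
\end{proof}

\begin{prop}\label{threefold}
Let $W$ be an aspherical filling of $\Sigma$. Then $r\,c_1(W)=0$ in integral cohomology, $b_4(W)=b_5(W)=0$, and
\begin{equation}\label{basket}
\chi(W)=\frac{\chi(M)}r+\sum_{i=1}^l\Bigl(r_i-\frac1{r_i}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
After rescaling $W$ and inserting a collar, $W_1=W\cup C$ is a strong filling of $Y$. We check that it is aspherical. The class $[\omega]$ on $W$ is pulled back from $H^2(\pi_1(W);\R)$. By Lemma~\ref{cobordism}(1) and van Kampen's theorem, there is a retraction $\pi_1(W_1)\to\pi_1(W)$ under which $\pi_1(C)$ has finite image. Pulling back along it gives a class on $W_1$ which vanishes on spheres, equals $[\omega]$ on $W$, and is zero on $C$. Since $H^1(\Sigma)=0$, the Mayer--Vietoris sequence identifies it with the symplectic class of $W_1$.

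So Theorem~\ref{lefschetz} applies to $W_1$. The cone $V$ has index $r$, and therefore $r\,c_1(W)=0$. By duality $H_4(W_1)=H_5(W_1)=0$. The same holds for $W$, because $W_1$ is obtained from it by attaching handles of index at most three.

Proposition~\ref{euler} gives $\chi(W_1)=\chi_\orb(W_0)$, and hence $\chi(W)=\chi_\orb([M/\mu_r])$. The untwisted sector contributes $\chi(M)/r+\sum(1-1/r_i)$ to the latter, and the twisted sectors contribute $\sum(r_i-1)$.
\end{proof}

The sum in \eqref{basket} is the correction term familiar from the Riemann--Roch formula for terminal threefolds \cite[Section 10]{Reid}.

\begin{proof}[Proof of Theorem~\ref{main}]
The implications $(5)\Rightarrow(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ are classical. Suppose that $W$ is an aspherical filling of $\Sigma$.

Since $r\,c_1(W)=0$, the class $c_1(W)$ is the Bockstein of a character with values in $\frac1r\Z/\Z$. As $H^1(\Sigma)=0$, this character restricts on $\Sigma$ to the one which defines the index one cover. The corresponding $r$-fold cover $\widetilde W$ is therefore an aspherical filling of the link of $\widetilde U$.

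Applying \eqref{basket} to $\widetilde U$, which has index one, we find $r\chi(W)=\chi(\widetilde W)=\chi(M)$. Applying it to $U$, we then get
$$\sum_{i=1}^l\Bigl(r_i-\frac1{r_i}\Bigr)=0.$$
Every summand is positive. So $l=0$, and hence $r=1$.
\end{proof}

\section{Betti numbers in the Gorenstein case}

\begin{proof}[Proof of Theorem~\ref{betti}]
Proposition~\ref{threefold} gives $b_4(W)=b_5(W)=0$, so $H^1(W,\Sigma)$ and $H^2(W,\Sigma)$ vanish by duality. The exact sequence of the pair then gives $b_1(W)=0$ and $b_2(W)\le b_2(\Sigma)$.

The obstruction to extending the Liouville form from a neighbourhood of $\Sigma$ to a primitive of $\omega$ lies in $H^2(W,\Sigma;\R)=0$. Thus $W$ is a Liouville filling. Finally, \eqref{basket} reads
$$1+b_2(W)-b_3(W)=\chi(M)=1-\mu.\qedhere$$
\end{proof}

\section{Back to real projective spaces}

In higher dimensions, Theorem~\ref{lefschetz} lets us apply to aspherical fillings a cup product argument like those in \cite[Section 6.2]{EKP} and \cite{GN}.

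\begin{cor}
Let $B$ be a Fano manifold of complex dimension $n-1\geq2$, with $-K_B=\iota H$ for a line bundle $H$. Let $1<q<\iota$ be an integer which is coprime to $\iota$ and does not divide $H^{n-1}$. Then the prequantisation bundle $Y$ of $(B,qH)$ has no symplectically aspherical filling.
\end{cor}

\begin{proof}
The manifold $Y$ is the link of the cone over $(B,qH)$. Blowing up the vertex gives a resolution with discrepancy $\iota/q-1>0$, so the cone is terminal. It has enough planes, because $B$ is covered by rational curves and every line bundle on $\C$ is trivial. Its index is $q$, and its index one cover is the cone over $(B,H)$.

Let $x\in H^1(Y;\Z/q)$ classify this cover. It restricts to a generator on each fibre, and its Bockstein $\beta x$ is the pull-back of $\pm H$. Hence $x\,(\beta x)^{n-1}$ evaluates on $[Y]$ to $\pm H^{n-1}$, which is nonzero modulo $q$.

By Theorem~\ref{lefschetz}, the class $x$ would extend over an aspherical filling. This is impossible, because $[Y]$ is zero in the homology of the filling.
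\end{proof}

For $B=\C\PP^{n-1}$, $q=2$ and $n$ odd, we recover the theorem of Ghiggini and Niederkr\"uger on $\R\PP^{2n-1}$.

\end{document}
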